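\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathscr F}
\newcommand{\Law}{\mathscr L}
\newcommand{\bW}{\mathbf W}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\med}{med}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Uniform-in-time estimates beyond the phase transition]{Uniform-in-time estimates for mean-field particle systems beyond the phase transition}
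\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ diffusions in mean-field interaction, with a super-linear confinement and an arbitrary Lipschitz interaction kernel. No smallness, convexity, gradient structure or stability is imposed. Thus the McKean-Vlasov limit may have several equilibria or oscillate, and the particle system may need a time $\e^{cN}$ to mix. We prove that, nevertheless, an adapted perturbation of size $\vv$ of the coefficients moves the law of the whole system by at most $N^\kappa\vv$, uniformly in time. A power of $N$ cannot be avoided. The proof uses the fact that after a time of order $\log N$ the system has only polynomially many distinguishable states. As applications, at every interaction strength we (i) show that propagation of chaos towards a non-stationary attractor breaks down in polynomial time; (ii) bound the effect of a delay uniformly in time; (iii) prove that backward, tamed and adaptive Euler-Maruyama schemes, also with multiplicative noise, are accurate for all times with a step size that is only polynomially small in $N$.

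\medskip
\noindent\textbf{Keywords:} Mean-field particle system, phase transition, metastability, propagation of chaos, stochastic algorithm, uniform-in-time estimate.

\smallskip
\noindent\textbf{MSC 2020:} 60H10, 60K35, 65C30, 82C26.
\end{abstract}

\maketitle

\section{Introduction, main result and applications}

\subsection{Introduction}
Let $N\ge2$. This paper concerns the particle system
\begin{equation}\label{E1}
\dd X_t^i=b(X_t^i,\mu_t^N)\,\dd t+\sigma\,\dd W_t^i+\sigma_0(X_t^i)\,\dd\widetilde W_t^i,
\qquad \mu_t^N:=\frac1N\sum_{j=1}^N\delta_{X_t^j},\quad 1\le i\le N.
\end{equation}
Here $b:\R^d\times\mathscr P_1(\R^d)\to\R^d$, $\sigma>0$ and $\sigma_0:\R^d\to\R^d\otimes\R^{d'}$. The $W^i$ and $\widetilde W^i$ are independent Brownian motions, of dimensions $d$ and $d'$, on a filtered space $(\Omega,\F,(\F_t)_{t\ge0},\PP)$. We collect them in one Brownian motion $\bW$ and write \eqref{E1} as
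\[
\dd X_t=B(X_t)\,\dd t+\Sigma(X_t)\,\dd\bW_t\qquad\text{in }\R^{dN}.
\]
We compare $X$ with an It\^o process
\begin{equation}\label{E2}
\dd Y_t=\big(B(Y_t)+\psi_t\big)\,\dd t+\big(\Sigma(Y_t)+\chi_t\big)\,\dd\bW_t,\qquad Y_0=X_0,
\end{equation}
in which the errors $\psi$ and $\chi$ are arbitrary progressively measurable processes. Our goal is the estimate
\begin{equation}\label{E3}
\sup_{t\ge0}\W_1(\Law_{X_t},\Law_{Y_t})\le C_N\sup_{t\ge0}\big(\|\psi_t\|_p+\|\chi_t\|_p\big)
\end{equation}
with a constant $C_N$ that is \emph{polynomial in $N$, whatever the strength of the interaction}. In \eqref{E3}, $\Law_\xi$ is the law of $\xi$, $\W_1$ is the $L^1$-Wasserstein distance, and $\|\xi\|_p=(\E|\xi|^p)^{1/p}$, where $|\cdot|$ always denotes the Euclidean or Hilbert-Schmidt norm. The next three paragraphs explain where this question comes from.

\subsubsection{Weak interaction and its limits}
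As $N\to\infty$, each particle in \eqref{E1} is described on bounded time intervals by the McKean-Vlasov SDE
\begin{equation}\label{E4}
\dd\overline X_t=b(\overline X_t,\Law_{\overline X_t})\,\dd t+\sigma\,\dd W_t+\sigma_0(\overline X_t)\,\dd\widetilde W_t.
\end{equation}
For non-convex confinement and weak interaction, Durmus, Eberle, Guillin and Zimmer \cite{DEGZ} proved that this description is valid uniformly in time. Bao and Hao \cite{BH}, whose work is our starting point, obtained a uniform-in-time estimate that also allows a perturbation of the drift. They applied it to delays and, for additive noise, to three numerical schemes. See \cite{ZS} for a version with common noise. In \cite{BH} the Lipschitz constants of the interaction and of $\sigma_0$ have to be small. For propagation of chaos, smallness can be replaced by stability of \eqref{E4}; see e.g.\ \cite{DT}.

Some such condition is needed for a comparison with \eqref{E4}. Beyond a phase transition, \eqref{E4} has several invariant laws \cite{Daw}, while \eqref{E1} has only one. The particles then spend very long times near one stable equilibrium before moving to another; see \cite{Ban,CC,Mon} for recent results. The limit equation does not see these transitions. In this regime the object that one can hope to approximate for all times is the particle system itself.

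\subsubsection{Algorithms and delays in the presence of several phases}
Time discretizations and delayed versions of \eqref{E1} have the form \eqref{E2}, with errors of size $\delta^{1/2}$ for a step size or time lag $\delta$. The standard way to prove \eqref{E3} is to sum local errors against a contraction, as in the general framework of \cite{SS}. The result is the local error multiplied by the mixing time. This is known to be a poor bound for multimodal problems; see the survey \cite{RSQ}. Beyond a phase transition the mixing time of \eqref{E1} can be $\e^{cN}$, and the method then guarantees nothing unless $\delta\le\e^{-cN}$.

For vanishing step sizes, \cite{BHP} proves, without assuming a unique equilibrium, that the empirical measures approach a set of recurrent solutions of \eqref{E4}. Such a statement does not determine the weights of the phases or the speed of the transitions between them. To our knowledge, no bound \eqref{E3} with a sub-exponential $C_N$ has been published for this regime.

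\subsubsection{The lifetime of chaos}
When propagation of chaos is not uniform in time, one asks how long it lasts. Near a circle of equilibria or a stable periodic orbit of \eqref{E4}, the phase of the particle system diffuses on the time scale $N$ \cite{BGP,LP}. These results use the precise structure of the attractor. The proof of \eqref{E3} will give a polynomial upper bound on the lifetime of chaos for every non-stationary long time behaviour of \eqref{E4}.

\subsection{Main result}
We take the drift in the form
\[
b(x,\mu)=b_1(x)+\int_{\R^d}b_0(x,y)\,\mu(\dd y),
\]
and assume that there are positive constants $\lambda_0,\lambda,\gamma,K,L$ such that for all $x,y,x',y'\in\R^d$:
\begin{enumerate}
\item[$({\bf A}_1)$] the confinement is super-linear, in the sense that
\begin{align*}
\la x-y,b_1(x)-b_1(y)\ra&\le\lambda_0|x-y|^2-\lambda|x-y|^{2+\gamma},\\
|b_1(x)-b_1(y)|&\le L(1+|x|^\gamma+|y|^\gamma)|x-y|;
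\end{align*}
\item[$({\bf A}_2)$] the interaction and the noise satisfy
\begin{gather*}
|b_0(x,y)-b_0(x',y')|\le K(|x-x'|+|y-y'|),\\
|\sigma_0(x)|\le L,\qquad |\sigma_0(x)-\sigma_0(y)|\le L|x-y|.
\end{gather*}
\end{enumerate}
By \emph{the data} we mean $d,d',\sigma,\lambda_0,\lambda,\gamma,K,L,|b_1(0)|$ and $|b_0(0,0)|$.

\begin{remark}
No relation between these constants is required, so $K$ and $L$ may be large and $\sigma$ may be small. Assumption $({\bf A}_1)$ holds when $b_1(x)$ is the sum of $-|x|^\gamma x$ and any Lipschitz vector field. In particular, the double-well model of \cite{Daw} is covered at every temperature. The kernel $b_0$ need not be symmetric or a gradient, so \eqref{E1} is in general not reversible and its invariant law is not explicit.
\end{remark}

Write $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. Our main result is the following.

\begin{theorem}\label{thm}
Assume $({\bf A}_1)$ and $({\bf A}_2)$. There is a constant $\kappa\ge1$, depending only on the data, with the following property. Let $N\ge2$, let $X_0$ be $\F_0$-measurable, let $Y$ satisfy \eqref{E2}, and set
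\[
\vv:=\sup_{t\ge0}\big(\|\psi_t\|_{\kappa N}+\|\chi_t\|_{\kappa N}\big).
\]
Then
\begin{equation}\label{M1}
\sup_{t\ge0}\W_1(\Law_{X_t},\Law_{Y_t})\le N^\kappa\vv.
\end{equation}
If $\chi\equiv0$, then also
\begin{equation}\label{M2}
\sup_{t\ge0}\TV(\Law_{X_t},\Law_{Y_t})\le N^\kappa\vv.
\end{equation}
\end{theorem}

The next example shows that the theorem includes systems that mix exponentially slowly, and that a power of $N$ is needed even if only one particle is observed.

\begin{example}\label{ex}
Let $d=1$, $b_1(x)=x-x^3$, $b_0(x,y)=y-x$, $\sigma_0\equiv0$, and fix a small $\sigma$. There is $c>0$ such that for all large $N$ the spectral gap of \eqref{E1} is at most $\e^{-cN}$. Moreover, for $\psi\equiv(1/N,\dots,1/N)$ and $\chi\equiv0$, so that $\vv=N^{-1/2}$, one has $\sup_{t\ge0}\W_1(\Law_{X_t^1},\Law_{Y_t^1})\ge c$.
\end{example}

Theorem \ref{thm} rests on two properties of the transition semigroup $(P_t)_{t\ge0}$ of \eqref{E1}. The first is a Doeblin-type condition with polynomially many product measures.

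\begin{theorem}\label{thm2}
Assume $({\bf A}_1)$ and $({\bf A}_2)$. There is a constant $\kappa$, depending only on the data, such that for each $N\ge2$ one can find a time $m\in[2,\kappa\log N]$ and probability measures $\nu_1,\dots,\nu_M$ on $\R^d$, with $M\le N^\kappa$, having the following property. For every $x\in\R^{dN}$ there is $j\le M$ such that, for all Borel sets $A\subset\R^{dN}$,
\begin{equation}\label{M3}
\nu_j^{\otimes N}(A)\ge\tfrac12\quad\Longrightarrow\quad P_m(x,A)\ge N^{-\kappa}.
\end{equation}
\end{theorem}

The second says that, after a polynomial time, the law of the system evolves slowly, although it may still be far from equilibrium.

\begin{theorem}\label{thm3}
Assume $({\bf A}_1)$ and $({\bf A}_2)$. There is a constant $\kappa$, depending only on the data, such that for all $N\ge2$, $x\in\R^{dN}$, $t>0$ and $s\ge0$,
\begin{equation}\label{M4}
\TV\big(P_{t+s}(x,\cdot),P_t(x,\cdot)\big)\le N^\kappa\,\frac{1+s}{t}.
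\end{equation}
\end{theorem}

\begin{remark}
{\it Error bounds.} The estimates \eqref{M1} and \eqref{M2} concern the joint law of all $N$ particles, and $X_0$ need not be exchangeable. They hold in particular on the exponential time scales on which transitions between phases take place, and in the limit $t\to\infty$.

{\it The method.} For a Markov chain with $M$ states, relative errors $\vv$ in the transition probabilities change the invariant law by $O(M\vv)$, however slowly the chain mixes. This is a theorem of O'Cinneide \cite{OC}; see also \cite{TVW}. We follow the same principle. Theorem \ref{thm2} plays the role of the finite state space. Theorem \ref{thm3} and a convexity argument (Lemma \ref{lem4}) then show that errors accumulate only like $(\log t)^2$. Hence the mixing time $\e^{CN}$ enters only through its logarithm.

{\it Borrowed tools.} The covering argument in Lemma \ref{lem3} is the one used to construct exponential attractors \cite{EMZ}. Lemma \ref{lem1} is a coupling by change of measure \cite{ATW}. The entropy of independent particles relative to interacting ones is a known tool in propagation of chaos; see e.g.\ \cite{Lac}. The last step in the proof of Theorem \ref{thm3} is the usual contour integral for Ritt operators \cite{Lyu,NZ}.

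{\it Limitations.} The exponent $\kappa$ given by the proof depends on the data and is large, and we do not determine its best value. For weak interaction, the estimates of \cite{BH} have constants independent of $N$ and allow less regular drifts. They are not contained in Theorem \ref{thm}.
\end{remark}

For $\mu\in\mathscr P_2(\R^d)$, the set of laws with a finite second moment, \eqref{E4} has a unique solution with initial law $\mu$; see \cite[Theorem 2.1]{Wang}. We denote its law at time $t$ by $S_t\mu$. Theorem \ref{thm3} yields the announced bound on the lifetime of chaos.

\begin{corollary}\label{cor}
Assume $({\bf A}_1)$ and $({\bf A}_2)$, and let $\kappa$ be as in Theorem \ref{thm3}. Let $\mu\in\mathscr P_2(\R^d)$ and $\Law_{X_0}=\mu^{\otimes N}$. If some $\W_1$-limit point of $S_t\mu$, as $t\to\infty$, is not an invariant law of \eqref{E4}, then
\[
\limsup_{N\to\infty}\ \sup_{t\le N^{\kappa+1}}\W_1\big(\Law_{X_t^1},S_t\mu\big)>0.
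\]
\end{corollary}

\subsection{Applications}

\subsubsection{Uniform-in-time estimate for a delayed interaction}
For $r\in(0,1]$, let $Y$ solve
\begin{equation}\label{D1}
\dd Y_t^i=b\Big(Y_t^i,\frac1N\sum_{j=1}^N\delta_{Y^j_{(t-r)^+}}\Big)\dd t+\sigma\,\dd W_t^i+\sigma_0(Y_t^i)\,\dd\widetilde W_t^i,\qquad Y_0=X_0.
\end{equation}

\begin{theorem}\label{thm4}
Assume $({\bf A}_1)$ and $({\bf A}_2)$. There is a constant $\kappa$, depending only on the data, such that for all $N\ge2$, $r\in(0,1]$ and $t\ge0$,
\[
\W_1(\Law_{X_t},\Law_{Y_t})+\TV(\Law_{X_t},\Law_{Y_t})\le N^\kappa\big(1+\E|X_0|^{1+\gamma}\big)\,r^{\frac12}.
\]
\end{theorem}

\subsubsection{Uniform-in-time error bounds for stochastic algorithms}
Let $\delta\in(0,1)$. Starting from $t_0=0$ and $Y_0=X_0$, set $t_{n+1}=t_n+h_\delta(Y_{t_n})$ and
\begin{equation}\label{S1}
Y_t=Y_{t_n}+B_\delta(Y_{t_n})(t-t_n)+\Sigma(Y_{t_n})(\bW_t-\bW_{t_n}),\qquad t\in[t_n,t_{n+1}].
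\end{equation}
We consider three Euler-Maruyama (EM) schemes of this form. Below, $x=(x^1,\dots,x^N)\in\R^{dN}$ and $B^i(x)$ is the drift of the $i$-th particle.

The \emph{backward EM scheme}, in the split-step form of \cite{HMS}, is given by
\begin{equation}\label{S2}
h_\delta\equiv\delta,\qquad B_\delta(x)=B(x^*),\quad\text{where }x^*=x+\delta B(x^*).
\end{equation}
The \emph{tamed EM scheme}, with a taming in the spirit of \cite{Sab}, is given by
\begin{equation}\label{S3}
h_\delta\equiv\delta,\qquad B_\delta^i(x)=\frac{b_1(x^i)}{(1+\delta|x^i|^{2\gamma})^{1/2}}+\frac1N\sum_{j=1}^Nb_0(x^i,x^j).
\end{equation}
The \emph{adaptive EM scheme} \cite{FG,RS}, with the step size used in \cite{BH}, is given by
\begin{equation}\label{S4}
h_\delta(x)=\delta\min_{1\le i\le N}\frac1{1+|B^i(x)|^2},\qquad B_\delta=B.
\end{equation}
To obtain the first order in $\delta$ we shall use one more derivative:
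\begin{enumerate}
\item[$({\bf A}_3)$] $b_0$ and $b_1$ are $C^1$, $\nabla b_0$ is $L$-Lipschitz, and
\[
|\nabla b_1(x)-\nabla b_1(y)|\le L(1+|x|^\gamma+|y|^\gamma)|x-y|,\qquad x,y\in\R^d.
\]
\end{enumerate}

\begin{theorem}\label{thm5}
Assume $({\bf A}_1)$ and $({\bf A}_2)$. There are constants $\delta^*,\kappa>0$, depending only on the data, and $q\ge1$, depending only on $\gamma$, such that the following holds for all $N\ge2$ and $\delta\in(0,\delta^*]$. Each of the schemes \eqref{S2}, \eqref{S3} and \eqref{S4} is well defined, $t_n\to\infty$ almost surely, and
\begin{equation}\label{S5}
\sup_{t\ge0}\W_1(\Law_{X_t},\Law_{Y_t})\le N^\kappa\big(1+\E|X_0|^q\big)\,\delta^{\frac12}.
\end{equation}
If $\sigma_0\equiv0$, then \eqref{S5} also holds with $\TV$ in place of $\W_1$. If $\sigma_0\equiv0$ and $({\bf A}_3)$ holds, then
\begin{equation}\label{S6}
\sup_{t\ge0}\W_1(\Law_{X_t},\Law_{Y_t})\le N^\kappa\big(1+\E|X_0|^q\big)\,\delta.
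\end{equation}
\end{theorem}

\begin{remark}
If $\max_i\E|X_0^i|^{q\vee2}$ is bounded in $N$, the right hand sides above are polynomial in $N$. A step size $\delta=N^{-C}$ then gives the right probability of each phase at every time. This is so even when a transition between phases takes exponentially many steps, over which the sum of the local errors is exponentially large.
\end{remark}

Section \ref{sec2} contains the proofs of Theorems \ref{thm}, \ref{thm2} and \ref{thm3}, followed by those of Corollary \ref{cor} and Example \ref{ex}. In Section \ref{sec3} we establish a moment estimate and deduce Theorem \ref{thm4}. Theorem \ref{thm5} is proved in Section \ref{sec4}.

\section{Proofs of Theorems \ref{thm}, \ref{thm2}, \ref{thm3} and Corollary \ref{cor}}\label{sec2}

From now on $({\bf A}_1)$ and $({\bf A}_2)$ are in force. The letters $c,C,\kappa$ denote positive constants that depend only on the data and may change from line to line. Since $N\ge2$, constants can be absorbed into $N^\kappa$. We write $\osc g=\sup g-\inf g$. The symbol $\|\cdot\|$ denotes the supremum norm on bounded Borel functions, real or complex, and the corresponding operator norm. Thus $\|P_t-P_s\|=2\sup_x\TV(P_t(x,\cdot),P_s(x,\cdot))$.

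Set $\Lambda=\lambda_0+2K+L^2$. For $x,y\in\R^{dN}$, the assumptions give
\begin{gather}
\la x-y,B(x)-B(y)\ra+|\Sigma(x)-\Sigma(y)|^2\le\Lambda|x-y|^2-\lambda\sum_{i=1}^N|x^i-y^i|^{2+\gamma},\label{B1}\\
|B(x)-B(y)|\le C(1+|x|^\gamma+|y|^\gamma)|x-y|,\qquad|B(0)|+|\Sigma(x)|\le C\sqrt N.\label{B2}
\end{gather}
By $({\bf A}_1)$ and Young's inequality,
\begin{equation}\label{B3}
\la x+z,b_1(x)\ra\le-\tfrac\lambda4|x|^{2+\gamma}+C(1+|z|^{2+\gamma}),\qquad x,z\in\R^d.
\end{equation}
The interaction part of $B(x)$ has norm at most $C(\sqrt N+|x|)$. Hence, for every $A>0$,
\begin{equation}\label{B4}
\la x+z,B(x)\ra\le-A|x|^2+C_A(N+|z|^{2+\gamma}),\qquad x,z\in\R^{dN}.
\end{equation}

We shall use the following consequence of the comparison principle for ODEs:
\begin{enumerate}
\item[$({\bf F})$] if $D\ge0$ satisfies $D'\le C(1+D)-cD^{1+\theta}$ with $\theta>0$, then $D_t\le C'$ for $t\ge1$, where $C'$ does not depend on $D_0$. If $D_0=0$, the bound holds for all $t\ge0$.
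\end{enumerate}
We also recall from \cite[Section 2.4]{Tsy} that the relative entropy $H=H(\mu|\nu)$ satisfies
\begin{equation}\label{B5}
\TV(\mu,\nu)\le\sqrt{H/2},\qquad\TV(\mu,\nu)\le1-\tfrac12\e^{-H},\qquad\int\big(\sqrt{\dd\mu}-\sqrt{\dd\nu}\big)^2\le H.
\end{equation}

In the first lemma we consider either one particle or $N$ particles, and $\Sigma$ is the corresponding noise matrix. We call a drift $\beta_t(x)$ \emph{admissible} if it is continuous, locally Lipschitz in $x$, and
\[
\la x-y,\beta_t(x)-\beta_t(y)\ra+|\Sigma(x)-\Sigma(y)|^2\le\Lambda|x-y|^2.
\]
The equation $\dd X^\beta_t=\beta_t(X^\beta_t)\,\dd t+\Sigma(X^\beta_t)\,\dd\bW_t$ is then strongly well-posed. This remains true if a square integrable progressive process is added to the drift.

\begin{lemma}\label{lem1}
Let $\beta$ and $\beta'$ be admissible.

{\rm(i)} If $\dd Y_t=(\beta_t(Y_t)+\psi_t)\,\dd t+\Sigma(Y_t)\,\dd\bW_t$ and $Y_0=X_0^\beta$, then
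\[
\E|Y_t-X_t^\beta|^2\le\e^{(2\Lambda+1)t}\int_0^t\E|\psi_s|^2\,\dd s,\qquad
H\big(\Law_{Y_t}\big|\Law_{X_t^\beta}\big)\le\frac1{2\sigma^2}\int_0^t\E|\psi_s|^2\,\dd s.
\]

{\rm(ii)} If $X_0^\beta=x$, $X_0^{\beta'}=x'$, and $|\beta_t-\beta'_t|\le\eta$ for $t\le1$, then
\[
H\big(\Law_{X_1^{\beta'}}\big|\Law_{X_1^\beta}\big)\le C(|x-x'|+\eta)^2.
\]
\end{lemma}

\begin{proof}
(i) The first bound follows from It\^o's formula and Gronwall's inequality. For bounded $\psi$, the second is Girsanov's theorem applied to the additive part of the noise. In general, replace $\psi$ by $\psi\mathbf 1_{\{|\psi|\le R\}}$. By the computation that gives the first bound, the corresponding solutions converge to $Y_t$ in probability as $R\to\infty$. We conclude by the lower semicontinuity of the entropy.

(ii) Let $Y_0=x$ and, for $t<1$,
\[
\dd Y_t=\Big(\beta'_t(Y_t)+\Big(\Lambda+\frac1{1-t}\Big)(X_t^{\beta'}-Y_t)\Big)\dd t+\Sigma(Y_t)\,\dd\bW_t.
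\]
It\^o's formula gives $\E|X_t^{\beta'}-Y_t|^2\le(1-t)^2|x-x'|^2$. Hence $Y$ has the form considered in (i), with $\|\psi_t\|_2\le\eta+(\Lambda+1)|x-x'|$. In particular, it extends continuously to $t=1$, and $Y_1=X_1^{\beta'}$. Now apply (i).
\end{proof}

The next lemma collects some rough bounds for the particle system.

\begin{lemma}\label{lem2}
{\rm(i)} Any two solutions $X,X'$ of \eqref{E1} driven by the same noise satisfy $\E|X_t-X'_t|^2\le CN$ for $t\ge1$.

{\rm(ii)} There is a time $T_N=\e^{CN}$ such that $\osc(P_{T_N}f)\le\frac12\osc f$ for all bounded real $f$.

{\rm(iii)} $\|P_{t+h}-P_t\|\le N^\kappa\sqrt h$ for $t\ge2$ and $h\in(0,1]$.
\end{lemma}

\begin{proof}
We may take the initial values deterministic. By \eqref{B1} and Jensen's inequality, $D_t=\E|X_t-X_t'|^2/N$ satisfies $D'\le2\Lambda D-2\lambda D^{1+\gamma/2}$. So (i) follows from $({\bf F})$.

In particular, $|X_1-X_1'|^2\le CN$ with probability at least $1/2$. Lemma \ref{lem1}(ii) and \eqref{B5} then give $\TV(P_2(x,\cdot),P_2(y,\cdot))\le1-\frac14\e^{-CN}$ for all $x,y$. Iterating this bound proves (ii).

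By \eqref{B4} and It\^o's formula, the solution started at $0$ satisfies $\E|X_t|^2\le CN$ for all $t$. By (i), every solution satisfies this bound for $t\ge1$. More generally, for a fixed $p\ge2$, It\^o's formula and \eqref{B1} with $y=0$ show that $D_t=\E(|X_t|^2/N)^{p/2}$ satisfies the inequality in $({\bf F})$ with $\theta=\gamma/p$. Thus $\|X_t\|_p\le C_p\sqrt N$ for $t\ge1$. With \eqref{B2}, this gives $\E|X_{1+h}-X_1|\le N^\kappa\sqrt h$ for every starting point $x$. By Lemma \ref{lem1}(ii) and \eqref{B5},
\[
\TV\big(P_{2+h}(x,\cdot),P_2(x,\cdot)\big)\le\E\,\TV\big(P_1(X_{1+h},\cdot),P_1(X_1,\cdot)\big)\le C\,\E|X_{1+h}-X_1|.
\]
This proves (iii) for $t=2$, and hence for $t\ge2$.
\end{proof}

We turn to the limit equation. For $\mu\in\mathscr P_2(\R^d)$, the one-particle drift $\beta^\mu_t(x):=b(x,S_t\mu)$ is admissible. Let $p_t^\mu(x,\cdot)$ be the law at time $t$ of the corresponding diffusion started at $x$. By uniqueness,
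\begin{equation}\label{B6}
S_t\mu=\int_{\R^d}p_t^\mu(x,\cdot)\,\mu(\dd x).
\end{equation}

\begin{lemma}\label{lem3}
{\rm(i)} For all $\mu\in\mathscr P_2(\R^d)$, $x\in\R^d$ and $t\ge0$, the variance of $p_t^\mu(x,\cdot)$ is at most $C$, and $\TV(p_t^\mu(x,\cdot),S_t\mu)\le C\e^{-ct}$.

{\rm(ii)} There is an integer $J$, depending only on the data, such that for each integer $k\ge0$ the set $S_{k+2}(\mathscr P_2(\R^d))$ is a union of at most $J^k$ sets of $\TV$-diameter at most $C2^{-k}$.
\end{lemma}

\begin{proof}
(i) The drift $\beta^\mu$ satisfies the one-particle version of \eqref{B1}, uniformly in $\mu$ and $t$. Apply $({\bf F})$ to the mean square distance between two independent copies started at $x$. Since $\sigma_0$ is bounded, this bounds the variance. Next, the proof of Lemma \ref{lem2}(ii) applies to one particle. It shows that the transition kernel over any time interval of length $2$ contracts $\TV$ by a factor $1-c$. In view of \eqref{B6}, this gives the second assertion.

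(ii) Let $\mathcal K=S_1(\mathscr P_2(\R^d))$, so that $S_t\mathcal K\subset\mathcal K$ for $t\ge0$. By It\^o's formula and $({\bf F})$, the second moments are bounded on $\mathcal K$. Therefore $\mathcal K$ has $\W_1$-diameter at most some constant $C_0$, and $|\beta_t^\mu(0)|\le C$ for $\mu\in\mathcal K$ and $t\ge0$. A further use of $({\bf F})$ yields
\begin{equation}\label{B7}
\int|y|^4\,p_1^\mu(x,\dd y)\le C,\qquad\mu\in\mathcal K,\ x\in\R^d.
\end{equation}
Let $Z$ be the difference of two solutions of \eqref{E4} driven by the same noise. Applying It\^o's formula to $(\eta+|Z_t|^2)^{1/2}$ and letting $\eta\downarrow0$, we obtain
\begin{equation}\label{B8}
\W_1(S_t\mu,S_t\nu)\le\e^{\Lambda t}\,\W_1(\mu,\nu),\qquad\mu,\nu\in\mathscr P_2(\R^d).
\end{equation}
In particular, $|\beta_t^\mu-\beta_t^\nu|\le C\,\W_1(\mu,\nu)$ for $t\le1$.

For a signed measure $\rho$, let $\|\rho\|_*=\int(1+|y|^2)\,|\rho|(\dd y)$. By the Cauchy-Schwarz inequality, \eqref{B7}, the last bound in \eqref{B5} and Lemma \ref{lem1}(ii),
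\[
\|p_1^\mu(x,\cdot)-p_1^\nu(x',\cdot)\|_*\le C\big(|x-x'|+\W_1(\mu,\nu)\big),\qquad\mu,\nu\in\mathcal K.
\]
Integrating against an optimal coupling of $\mu$ and $\nu$ gives the smoothing estimate
\begin{equation}\label{B9}
\|S_1\mu-S_1\nu\|_*\le C_1\W_1(\mu,\nu),\qquad\mu,\nu\in\mathcal K.
\end{equation}

The set $\mathcal B=\{\rho:\rho(\R^d)=0,\ \|\rho\|_*\le C_1\}$ is totally bounded for the norm $\sup\{\rho(f):{\rm Lip}(f)\le1\}$, which induces $\W_1$. Indeed, move the mass in $\{|y|\le R\}$ to a finite $R^{-1}$-net of this ball, and the remaining mass to $0$. This changes $\rho\in\mathcal B$ by at most $2C_1/R$ in that norm, and the image of $\mathcal B$ is a bounded subset of a finite-dimensional space. So we may cover $\mathcal B$ by $J$ sets of diameter at most $1/2$.

Suppose that $\mathcal A\subset\mathcal K$ has $\W_1$-diameter at most $r$, and let $\mu\in\mathcal A$. By \eqref{B9}, $S_1\mathcal A\subset S_1\mu+r\mathcal B$. Hence $S_1\mathcal A$ is a union of at most $J$ subsets of $\mathcal K$ of $\W_1$-diameter at most $r/2$. By induction, $S_k\mathcal K$ is a union of at most $J^k$ sets of $\W_1$-diameter at most $C_02^{-k}$. One more application of \eqref{B9} proves (ii).
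\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem3}, we can choose an integer $m\in[2,\kappa\log N]$ and measures $\nu_1,\dots,\nu_M$, with $M\le J^{m-2}\le N^\kappa$, such that
\begin{equation}\label{B10}
\sup_{y\in\R^d}\TV\big(p_m^\mu(y,\cdot),S_m\mu\big)\le\frac1{8N},\qquad\min_{j\le M}\TV(S_m\mu,\nu_j)\le\frac1{8N}
\end{equation}
for all $\mu\in\mathscr P_2(\R^d)$. Fix $x\in\R^{dN}$ and take $\mu=\frac1N\sum_i\delta_{x^i}$. Let $Y^1,\dots,Y^N$ be independent diffusions with drift $\beta^\mu$, started at $x^1,\dots,x^N$, and let $\Pi$ be their joint law at time $m$. By \eqref{B10}, there is $j$ with $\TV(\Pi,\nu_j^{\otimes N})\le1/4$.

The process $Y=(Y^1,\dots,Y^N)$ has the form \eqref{E2} with $\chi\equiv0$. By \eqref{B6}, its drift error is
\[
\psi_t^i=-\frac1N\sum_{k=1}^N\xi_{ik},\qquad\xi_{ik}:=b_0(Y_t^i,Y_t^k)-\int b_0(Y_t^i,y)\,p_t^\mu(x^k,\dd y).
\]
By $({\bf A}_2)$ and Lemma \ref{lem3}(i), $\E|\xi_{ik}|^2\le C$. Given $Y_t^i$, the variable $\xi_{ii}$ is constant, and the $\xi_{ik}$ with $k\ne i$ are independent and centred. Hence $\E|\psi_t^i|^2\le C/N$ and $\E|\psi_t|^2\le C$. Lemma \ref{lem1}(i) now yields
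\[
H\big(\Pi\,\big|\,P_m(x,\cdot)\big)\le Cm.
\]
If $\nu_j^{\otimes N}(A)\ge1/2$, then $\Pi(A)\ge1/4$. Restricting the entropy to the partition $\{A,A^c\}$, we get
\[
\frac14\log\frac1{P_m(x,A)}-\log2\le Cm.
\]
Since $m\le\kappa\log N$, this is \eqref{M3}.
\end{proof}

In the rest of this section, $m$, $M$ and $\nu_j$ are those of Theorem \ref{thm2}, and $a=N^{-\kappa}\le1$ is the lower bound in \eqref{M3}. For a bounded real Borel function $g$ on $\R^{dN}$, let
\[
\med_j(g)=\inf\big\{r:\nu_j^{\otimes N}(g\le r)\ge\tfrac12\big\}.
\]
Clearly $|\med_j(g)-\med_j(g')|\le\|g-g'\|$. Both $\{g\le\med_j(g)\}$ and $\{g\ge\med_j(g)\}$ have $\nu_j^{\otimes N}$-measure at least $1/2$. For any $r\in\R$, we have $|g-r|\ge|\med_j(g)-r|$ on one of these two sets. Therefore \eqref{M3} gives
\begin{equation}\label{K}
\min_{j\le M}|r-\med_j(g)|\le\frac1a\,P_t|g-r|(x),\qquad x\in\R^{dN},\ r\in\R,\ t\ge m,
\end{equation}
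first for $t=m$, and then for $t>m$ by the Markov property. In words, if $g(X_t)$ is nearly deterministic, then its value is near one of $M$ numbers that do not depend on the starting point. This is the only way in which we use Theorem \ref{thm2}.

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{lem2}(iii), there is $h_0=N^{-\kappa}\le1$ such that $\|P_{t+h}-P_t\|\le1/(4M)$ for $t\ge2$ and $h\le h_0$. Fix $h\in[h_0/2,h_0]$ and set
\[
Q=P_h,\qquad\ell=\lceil m/h\rceil,\qquad\Gamma=64\ell M^2/a^2.
\]
Note that $\Gamma\le N^\kappa$.

{\it Step 1: a resolvent bound.} We claim that for all bounded complex $g$,
\begin{equation}\label{R1}
\|(\e^{\mathrm i\omega}-Q)g\|\ge\frac{|\omega|}\Gamma\|g\|,\qquad0<|\omega|\le\pi.
\end{equation}
Suppose not, and write $z=\e^{\mathrm i\omega}$. Then there are $g$ with $\|g\|=1$ and $\rho\in(0,|\omega|/\Gamma)$ such that $\|Qg-zg\|\le\rho$. By induction, $\|Q^kg-z^kg\|\le k\rho$. Consequently,
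\[
\frac2\pi|\omega|\le|z-1|\le\|Q^{\ell+1}-Q^\ell\|+(2\ell+1)\rho\le\frac1{4M}+\frac3{64}|\omega|,
\]
so that $|\omega|\le1/(2M)$. After multiplying $g$ by a constant of modulus one, we can find $x$ such that $g(x)$ is real and $g(x)\ge1-\rho$. For every $k$,
\[
Q^k|g-z^k|^2(x)\le2-2\,{\rm Re}\big(z^{-k}Q^kg(x)\big)\le2(k+1)\rho.
\]
Applying \eqref{K} to ${\rm Im}\,g$ with $r=\sin(k\omega)$, we deduce that
\begin{equation}\label{R2}
\min_{j\le M}|\sin(k\omega)-\med_j({\rm Im}\,g)|\le\frac1a\sqrt{2(k+1)\rho},\qquad k\ge\ell.
\end{equation}
Since $M$ open intervals of length $2/M$ cannot cover $[-1,1]$, some point of $[-1,1]$ is at distance at least $1/M$ from all the medians. This point is within $|\omega|$ of $\sin(k\omega)$ for some $k$ with $\ell\le k\le\ell+\lceil2\pi/|\omega|\rceil$. For this $k$, the left hand side of \eqref{R2} is at least $1/(2M)$, and $k+1\le8\ell/|\omega|$. Hence $\rho\ge a^2|\omega|/(64\ell M^2)=|\omega|/\Gamma$. This contradiction proves \eqref{R1}.

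{\it Step 2: the contour integral.} Since $\|Q\|\le1$, every spectral value of $Q$ on the unit circle is an approximate eigenvalue. So \eqref{R1} gives $\|(\e^{\mathrm i\omega}-Q)^{-1}\|\le\Gamma/|\omega|$. It follows that
\begin{equation}\label{R3}
\|(r\e^{\mathrm i\omega}-Q)^{-1}\|\le\frac{2\Gamma}{|\omega|},\qquad r\ge1-\frac{|\omega|}{2\Gamma},\quad0<|\omega|\le\pi.
\end{equation}
Here we use a Neumann series when $|r-1|\le|\omega|/(2\Gamma)$, and the bound $1/(r-1)$ for larger $r$.

For $\theta\in(0,1)$, the spectrum of $\theta Q$ thus lies strictly inside the curve $\zeta(\omega)=(1-\frac{|\omega|}{2\Gamma})\e^{\mathrm i\omega}$, $|\omega|\le\pi$. On this curve, $|\zeta|^n\le\e^{-n|\omega|/(2\Gamma)}$, $|\zeta-1|\le2|\omega|$ and $|\zeta'|\le2$. By Cauchy's formula and \eqref{R3}, for $n\ge1$,
\[
\|(\theta Q)^n(\theta Q-I)\|=\Big\|\frac1{2\pi\mathrm i}\oint\zeta^n(\zeta-1)(\zeta-\theta Q)^{-1}\dd\zeta\Big\|
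\le\frac{4\Gamma}{\pi\theta}\int_{-\pi}^\pi\e^{-\frac{n|\omega|}{2\Gamma}}\,\dd\omega\le\frac{6\Gamma^2}{\theta n}.
\]
Letting $\theta\uparrow1$ gives $\|Q^{n+1}-Q^n\|\le6\Gamma^2/n$. Taking $n=\lfloor t/h\rfloor$, we obtain
\begin{equation}\label{R4}
\|P_{t+h}-P_t\|\le12\Gamma^2h/t,\qquad t>0,
\end{equation}
the case $t<h$ being trivial.

Any $s\ge1$ is an integer multiple of some $h\in[h_0/2,h_0]$. Summing \eqref{R4} then gives $\|P_{t+s}-P_t\|\le N^\kappa s/t$. For $s<1$, compare both $P_t$ and $P_{t+s}$ with $P_{t+s+1}$.
\end{proof}

We now come to the estimate that replaces contraction. Let $P=P_m$, and define the local oscillation of a bounded real function $g$ by
\[
Vg(x)=\int|g(y)-Pg(x)|\,P(x,\dd y).
\]

\begin{lemma}\label{lem4}
Let $n\ge1$ and $\alpha>0$. Let $\xi_0,\dots,\xi_n$ be $\R^{dN}$-valued and adapted to a filtration $(\mathscr G_k)$. Suppose that for all bounded real Borel $g$ and all $k<n$,
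\begin{equation}\label{V1}
\big|\E\big(g(\xi_{k+1})\big|\mathscr G_k\big)-Pg(\xi_k)\big|\le\alpha\Big(Vg(\xi_k)+\frac{\osc g}n\Big)\quad\text{a.s.}
\end{equation}
Then, for every Borel $f:\R^{dN}\to[0,1]$,
\[
\big|\E f(\xi_n)-\E P^nf(\xi_0)\big|\le N^\kappa\alpha\log^2(1+n).
\]
\end{lemma}

\begin{proof}
Set $\eta=1/n$, $\vartheta=\log(1+n)$ and $\Theta=1+\sum_{k=0}^{n-1}\|P^{k+1}-P^k\|$. By Theorem \ref{thm3}, $\Theta\le N^\kappa\vartheta$. It is therefore enough to prove the bound $16\alpha M\vartheta\Theta/a$. We may assume that $\alpha M\vartheta\le a/16$, since otherwise this bound exceeds $1$.

Let $u_k=P^{n-k}f$, $Z_k=u_k(\xi_k)$ and $v_k=Vu_{k+1}(\xi_k)$. Applying \eqref{V1} to $u_{k+1}$ and summing, we get
\begin{equation}\label{V2}
|\E Z_n-\E Z_0|\le\alpha\Big(1+\sum_{k=0}^{n-1}\E v_k\Big).
\end{equation}
To bound the last sum, we use a convex function whose curvature is concentrated at the medians. Define $\varphi$ by $\varphi(0)=\varphi'(0)=0$ and $\varphi''(r)=1/(|r|+\eta)$. On $[-1,1]$ we have $|\varphi'|\le\vartheta$ and $0\le\varphi\le\vartheta$. Let
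\[
\Phi_k(z)=\sum_{j=1}^M\varphi\big(z-\med_j(u_k)\big),\qquad z\in[0,1].
\]
Then $\Phi_k$ is convex and $M\vartheta$-Lipschitz, takes values in $[0,M\vartheta]$, and satisfies
\begin{equation}\label{V3}
|\Phi_{k+1}-\Phi_k|\le M\vartheta\|u_{k+1}-u_k\|.
\end{equation}

Fix $x$, and write $z=u_k(x)$ and $v=Vu_{k+1}(x)$. Under $P(x,\cdot)$, the variable $\Delta=u_{k+1}-z$ has mean $0$, and $|\Delta|$ has mean $v$. By \eqref{K}, there is $j$ such that $r=z-\med_j(u_{k+1})$ satisfies $|r|\le v/a$. Taylor's formula and the Cauchy-Schwarz inequality give
\begin{align*}
\int\big(\varphi(r+\Delta)-\varphi(r)\big)\,P(x,\dd y)
&\ge\int\frac{\Delta^2}{2(v/a+|\Delta|+\eta)}\,P(x,\dd y)\\
&\ge\frac{v^2}{2(v/a+v+\eta)}\ge\frac a4\cdot\frac{v^2}{v+\eta}\ge\frac a4(v-\eta).
\end{align*}
For the other indices $j$, the corresponding integral is non-negative by Jensen's inequality. Hence $g:=\Phi_{k+1}\circ u_{k+1}$ satisfies
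\begin{equation}\label{V4}
Pg(\xi_k)\ge\Phi_{k+1}(Z_k)+\frac a4(v_k-\eta).
\end{equation}
Moreover, $Vg(\xi_k)\le2M\vartheta v_k$ and $\osc g\le M\vartheta$. Combining \eqref{V1}, \eqref{V3} and \eqref{V4} with $\alpha M\vartheta\le a/16$, we arrive at
\[
\E\Phi_{k+1}(Z_{k+1})\ge\E\Phi_k(Z_k)-M\vartheta\|u_{k+1}-u_k\|+\frac a8\,\E v_k-\frac{5a}{16}\eta.
\]
Summation over $k$ yields
\[
1+\sum_{k=0}^{n-1}\E v_k\le\frac{8M\vartheta\Theta}a+\frac72\le\frac{16M\vartheta\Theta}a.
\]
Together with \eqref{V2}, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $T_N$ be as in Lemma \ref{lem2}, and set $p=2+\log T_N\le CN$. Since $L^p$-norms increase with $p$, it suffices to prove the theorem with $\vv=\sup_t(\|\psi_t\|_p+\|\chi_t\|_p)$. We may assume $0<\vv<\infty$. In Steps 1--4 we take $\chi\equiv0$. We first show that
\begin{equation}\label{P1}
\big|\E f(Y_t)-\E P_tf(Y_0)\big|\le N^\kappa\vv\,\osc f,\qquad t\le T_N,
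\end{equation}
for bounded real Borel $f$. It is enough to consider $0\le f\le1$ and to prove the bound $N^\kappa\vv$.

{\it Step 1: the case $|\psi|\le3\vv$.} Write $t=r+nm$ with $r\in[0,m)$. By Lemma \ref{lem1}(i) and \eqref{B5},
\[
\big|\E P^nf(Y_r)-\E P_tf(Y_0)\big|\le C\sqrt m\,\vv.
\]
Suppose that $n\ge1$. We check \eqref{V1} for $\xi_k=Y_{r+km}$ and $\mathscr G_k=\F_{r+km}$. Set $\theta=3\vv\sqrt m/\sigma$. If $p\theta>1$, then $\vv\ge N^{-\kappa}$ and \eqref{P1} is trivial. So let $p\theta\le1$.

Fix $k$. Let $\widehat\PP$ be the Girsanov measure that removes $\psi$ on $[r+km,r+(k+1)m]$ by shifting the additive noise. It agrees with $\PP$ on $\mathscr G_k$. Under $\widehat\PP$, the conditional law of $\xi_{k+1}$ given $\mathscr G_k$ is $P(\xi_k,\cdot)$. Furthermore, $\dd\PP/\dd\widehat\PP=\e^\zeta$ with $\zeta=\mathcal N-\frac12\la\mathcal N\ra$, where $\mathcal N$ is the increment of a continuous $\widehat\PP$-martingale over this interval and $\la\mathcal N\ra\le\theta^2$.

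Write $\widehat\E_k$ for the conditional $\widehat\PP$-expectation given $\mathscr G_k$. We have $\widehat\E_k\e^{u\mathcal N}\le\e^{u^2\theta^2/2}$ for $u\in\R$, and $|\e^\zeta-1|\le|\zeta|(1+\e^\zeta)$. The Cauchy-Schwarz inequality therefore gives
\[
\big(\widehat\E_k|\e^\zeta-1|^p\big)^{1/p}\le Cp\theta.
\]
Let $G=g(\xi_{k+1})-Pg(\xi_k)$. Then $\widehat\E_kG=0$, $\widehat\E_k|G|=Vg(\xi_k)$ and $|G|\le\osc g$. By H\"older's inequality,
\begin{align*}
|\E(G|\mathscr G_k)|=\big|\widehat\E_k\big((\e^\zeta-1)G\big)\big|
&\le Cp\theta\,\big(Vg(\xi_k)\big)^{1-1/p}(\osc g)^{1/p}\\
&\le Cp\theta\,n^{1/p}\Big(Vg(\xi_k)+\frac{\osc g}n\Big).
\end{align*}
As $n\le T_N$, we have $n^{1/p}\le\e$ and $\log(1+n)\le CN$. Thus \eqref{V1} holds with $\alpha=Cp\theta\le N^\kappa\vv$, and Lemma \ref{lem4} gives \eqref{P1}.

{\it Step 2: bounded $\psi$.} Let $\psi'=\psi\mathbf 1_{\{|\psi|>3\vv\}}$. Then $\E|\psi'_s|^2\le3^{2-p}\vv^2\le\vv^2/T_N$. Let $\PP^*$ be the Girsanov measure that removes $\psi'$ on $[0,t]$. It agrees with $\PP$ on $\F_0$, and $H(\PP|\PP^*)\le C\vv^2$, so that $\TV(\PP,\PP^*)\le C\vv$. Under $\PP^*$, the process $Y$ satisfies \eqref{E2} with a drift error bounded by $3\vv$. Applying Step 1 under $\PP^*$ proves \eqref{P1}.

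{\it Step 3: all times.} Let $\psi$ be bounded, $t\ge0$ and $0\le f\le1$. Set $s_i=(t-iT_N)^+$ and $f_i=P_{t-s_i}f$. Then
\[
\E f(Y_t)-\E P_tf(Y_0)=\sum_{i:\,s_i>0}\Big(\E f_i(Y_{s_i})-\E P_{s_i-s_{i+1}}f_i(Y_{s_{i+1}})\Big).
\]
By Lemma \ref{lem2}(ii), $\osc f_i\le2^{-i}$ in each term. The estimate \eqref{P1} holds for any initial value, so it applies to $Y$ restarted at time $s_{i+1}$. Hence the sum is at most $2N^\kappa\vv$ in absolute value, which is \eqref{M2}. For unbounded $\psi$, truncate as in the proof of Lemma \ref{lem1}(i), and use the lower semicontinuity of $\TV$ under weak convergence.

{\it Step 4: the Wasserstein distance.} For $t\le1$, \eqref{M1} follows from Lemma \ref{lem1}(i). For $t>1$, the same lemma gives $\W_1(\Law_{Y_t},\Law_{Y_{t-1}}P_1)\le C\vv$. Take a maximal coupling of $\Law_{Y_{t-1}}$ and $\Law_{X_{t-1}}$, and run \eqref{E1} from both points for a unit time with the same noise. By Lemma \ref{lem2}(i), applied conditionally on the two starting points,
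\[
\W_1(\Law_{Y_{t-1}}P_1,\Law_{X_t})\le C\sqrt N\,\TV(\Law_{Y_{t-1}},\Law_{X_{t-1}}).
\]
So \eqref{M1} follows from \eqref{M2} when $\chi\equiv0$.

{\it Step 5: general $\chi$.} Let $\Lambda_p=\Lambda+1+p(L^2+2)$, and let $\widehat Y$ solve
\[
\dd\widehat Y_t=\big(B(\widehat Y_t)+\Lambda_p(Y_t-\widehat Y_t)\big)\dd t+\Sigma(\widehat Y_t)\,\dd\bW_t,\qquad\widehat Y_0=X_0.
\]
Set $Z=Y-\widehat Y$. By It\^o's formula and Young's inequality, the drift of $|Z_t|^p$ is at most
\begin{multline*}
p|Z_t|^{p-2}\Big((\Lambda-\Lambda_p)|Z_t|^2+|Z_t||\psi_t|+p\big(L^2|Z_t|^2+|\chi_t|^2\big)\Big)\\
\le p^2\big(-|Z_t|^p+|\psi_t|^p+|\chi_t|^p\big).
\end{multline*}
Since $Z_0=0$, it follows that $\|Z_t\|_p\le\vv$ for all $t$. Now $\widehat Y$ satisfies \eqref{E2} with drift error $\Lambda_pZ$ and no error in the noise. By Step 4, $\W_1(\Law_{X_t},\Law_{\widehat Y_t})\le N^\kappa\Lambda_p\vv$. As $\W_1(\Law_{\widehat Y_t},\Law_{Y_t})\le\vv$ and $\Lambda_p\le CN$, the proof is complete.
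\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that the upper limit is zero. Fix $s\ge0$ and a bounded Lipschitz function $f$ on $\R^d$. For large $t$, let $N$ be the smallest integer with $N^{\kappa+1}\ge t+s$. As $t\to\infty$, we have $N\to\infty$ and $N^\kappa/t\to0$. By \eqref{M4} and our supposition, $(S_{t+s}\mu)(f)-(S_t\mu)(f)\to0$.

Let $S_{t_k}\mu\to\nu$ in $\W_1$, with $t_k\to\infty$. The second moments are bounded, so $\nu\in\mathscr P_2(\R^d)$, and \eqref{B8} gives $S_{t_k+s}\mu\to S_s\nu$. Hence $S_s\nu=\nu$ for every $s\ge0$. Thus all limit points are invariant, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Example \ref{ex}]
Write $\bar x=\frac1N\sum_ix^i$, and let $\rho$ be the probability measure on $\R$ with density proportional to $\e^{-y^4/(2\sigma^2)}$. Since $B^i(x)=\bar x-(x^i)^3$, the system is reversible with respect to
\[
\pi(\dd x)=\mathcal Z^{-1}\e^{N\bar x^2/\sigma^2}\rho^{\otimes N}(\dd x).
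\]
The variance $v$ of $\rho$ is proportional to $\sigma$, and we take $\sigma$ so small that $v\le1/12$. The translate $\rho_1$ of $\rho$ by $1$ satisfies $H(\rho_1|\rho)=(1+6v)/(2\sigma^2)$. Jensen's inequality under $\rho_1^{\otimes N}$ gives $\log\mathcal Z\ge N/\sigma^2-NH(\rho_1|\rho)\ge N/(4\sigma^2)$. Consequently,
\[
\pi(|\bar x|\le1/4)\le\e^{-3N/(16\sigma^2)}.
\]
As $\pi$ is symmetric, the test function $(-1)\vee(4\bar x)\wedge1$ shows that the spectral gap is at most $\e^{-cN}$ for large $N$.

The perturbed system has the invariant law $\pi'\propto\e^{2\bar x/\sigma^2}\pi$. By symmetry, $\int x^1\,\dd\pi=0$, whereas
\[
\int x^1\,\dd\pi'=\frac{\int\bar x\sinh(2\bar x/\sigma^2)\,\dd\pi}{\int\cosh(2\bar x/\sigma^2)\,\dd\pi}
\ge\frac14\tanh\Big(\frac1{2\sigma^2}\Big)\Big(1-\cosh\Big(\frac1{2\sigma^2}\Big)\e^{-\frac{3N}{16\sigma^2}}\Big).
\]
By Lemma \ref{lem2}(ii), both systems converge to their invariant laws. The claim follows by letting $t\to\infty$, since $\W_1$ is lower semicontinuous.
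\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec3}

To apply Theorem \ref{thm}, we need moments of order $p=\kappa N$ whose growth in $p$ and $N$ is polynomial. We obtain them by a pathwise argument, which also works for random time grids.

Consider a continuous semimartingale $Y$ with a deterministic initial value $x$, an absolutely continuous drift, and martingale part $\mathcal M_t=\int_0^tG_s\,\dd\bW_s$, where $|G_s|\le C\sqrt N$. For $h\in(0,1]$, define
\begin{gather*}
O_t=\int_0^t\e^{-(t-s)}\,\dd\mathcal M_s,\qquad U_t=Y_t-O_t,\qquad w_t(h)=\sup_{(t-h)^+\le s\le t}|\mathcal M_t-\mathcal M_s|,\\
\zeta_t=w_t(1)+\sup_{(t-2)^+\le s\le t}|O_s|,\qquad\Xi_t=\sqrt N+\zeta_t+\sup_{(t-2)^+\le s\le t}|Y_s|.
\end{gather*}
The process $U$ is absolutely continuous, and its derivative is the drift of $Y$ plus $O_t$. The constant in the Burkholder-Davis-Gundy inequality in $L^p$ is $O(p)$ and does not depend on the dimension. Hence
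\begin{equation}\label{N1}
\|w_t(h)\|_p\le Cp\sqrt{Nh},\qquad\|\zeta_t\|_p\le Cp\sqrt N,\qquad t\ge0,\ p\ge2.
\end{equation}

\begin{lemma}\label{lem5}
Suppose that, for some $r\in[0,1]$ and a random $\tau\in(0,\infty]$,
\begin{equation}\label{N2}
\frac{\dd}{\dd t}|U_t|^2\le-2|U_t|^2+\frac13|U_{(t-r)^+}|^2+C\big(N+\zeta_t^{2+\gamma}\big)\qquad\text{for a.e. }t<\tau.
\end{equation}
Then $Y$ is a.s.\ bounded on $[0,\tau)$ on the event $\{\tau<\infty\}$. If $\tau=\infty$ a.s., then
\begin{equation}\label{N3}
\sup_{t\ge0}\|\Xi_t\|_p\le C|x|+(Np)^\kappa,\qquad p\ge2.
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{N2} by $\e^t$ and integrate. Since $\e<3$ and
\[
\int_0^t\e^s|U_{(s-r)^+}|^2\,\dd s\le\e|x|^2+\e\int_0^t\e^s|U_s|^2\,\dd s,
\]
we obtain
\[
|U_t|^2\le2|x|^2+C\int_0^t\e^{-(t-s)}\big(N+\zeta_s^{2+\gamma}\big)\,\dd s,\qquad t<\tau.
\]
This gives the first assertion. With $C$ replaced by $\e^2C$, the right hand side also bounds $|U_s|^2$ for all $s\in[(t-2)^+,t]$. Now \eqref{N3} follows from Minkowski's inequality and \eqref{N1}.
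\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The initial value is independent of $\bW$, and both distances are jointly convex. So we may condition on $X_0=x$. The solution of \eqref{D1} satisfies \eqref{E2} with $\chi\equiv0$ and
\[
|\psi_t|\le K|Y_t-Y_{(t-r)^+}|.
\]
By \eqref{B4} with $z=-O_t$ and Young's inequality,
\begin{align*}
\frac{\dd}{\dd t}|U_t|^2&=2\la Y_t-O_t,B(Y_t)\ra+2\la U_t,\psi_t+O_t\ra\\
&\le(C-2A)|Y_t|^2+\frac13|U_{(t-r)^+}|^2+C_A\big(N+\zeta_t^{2+\gamma}\big),
\end{align*}
where $C$ does not depend on $A$. For $A$ large, this is \eqref{N2} with $\tau=\infty$. Next, \eqref{D1} and \eqref{B2} give
\[
|Y_t-Y_{(t-r)^+}|\le Cr\,\Xi_t^{1+\gamma}+w_t(r).
\]
By \eqref{N1} and \eqref{N3}, we conclude that
\[
\sup_{t\ge0}\|\psi_t\|_p\le(Np)^\kappa(1+|x|^{1+\gamma})\,r^{\frac12},\qquad p\ge2.
\]
It remains to apply Theorem \ref{thm}.
\end{proof}

\section{Proof of Theorem \ref{thm5}}\label{sec4}

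The three schemes share the following consistency and stability properties.

\begin{lemma}\label{lem6}
There is $\delta^*>0$, depending only on the data, such that for $\delta\le\delta^*$ each of \eqref{S2}, \eqref{S3} and \eqref{S4} is well defined and satisfies, for all $x,z\in\R^{dN}$ and $s\in[0,h_\delta(x)]$,
\begin{gather}
|B_\delta(x)|\le C(\sqrt N+|x|)^{1+\gamma},\qquad|B_\delta(x)-B(x)|\le C\delta(\sqrt N+|x|)^{1+3\gamma},\label{L1}\\
\la x+sB_\delta(x)+z,B_\delta(x)\ra\le-2|x+sB_\delta(x)|^2+C(N+|z|^{2+\gamma}).\label{L2}
\end{gather}
\end{lemma}

\begin{proof}
{\it The backward scheme.} Let $\delta\le\frac14\wedge\frac1{2\Lambda}$. By \eqref{B1}, the map $y\mapsto y-\delta B(y)$ is continuous and strongly monotone with constant $1/2$. So it has a $2$-Lipschitz inverse. Hence $x^*$ is well defined, and $|x^*|\le2|x|+C\sqrt N$. Since $|x^*-x|=\delta|B(x^*)|$, \eqref{L1} follows from \eqref{B2}.

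We have $x+sB_\delta(x)=x^*-(\delta-s)B(x^*)$. By \eqref{B4}, the left hand side of \eqref{L2} is at most
\[
-4|x^*|^2-(\delta-s)|B(x^*)|^2+C(N+|z|^{2+\gamma}).
\]
As $\delta\le1/4$, we also have $2|x+sB_\delta(x)|^2\le4|x^*|^2+(\delta-s)|B(x^*)|^2$. This proves \eqref{L2}.

For the other two schemes, \eqref{L1} is immediate from \eqref{B2} and the definitions. Since $s\le1$, \eqref{L2} will follow from
\begin{equation}\label{L3}
\la x+z,B_\delta(x)\ra+5h_\delta(x)|B_\delta(x)|^2\le-4|x|^2+C(N+|z|^{2+\gamma}).
\end{equation}

{\it The adaptive scheme.} Here $h_\delta(x)|B(x)|^2\le N$, so \eqref{L3} follows from \eqref{B4}.

{\it The tamed scheme.} Let $\tau_i=(1+\delta|x^i|^{2\gamma})^{1/2}$. Then
\[
\frac{\delta|b_1(x^i)|^2}{\tau_i^2}\le C+C\sqrt\delta\,\frac{|x^i|^{2+\gamma}}{\tau_i}.
\]
By \eqref{B3}, for small $\delta$ the left hand side of \eqref{L3} is at most
\[
-\frac\lambda8\sum_{i=1}^N\frac{|x^i|^{2+\gamma}}{\tau_i}+C_2|x|^2+C(N+|z|^{2+\gamma}),
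\]
where $C_2$ depends only on the data. Note that $|x^i|^\gamma/\tau_i\ge\frac12(|x^i|^\gamma\wedge\delta^{-1/2})$. Thus, once $\lambda\delta^{-1/2}\ge16(C_2+4)$,
\[
\frac\lambda8\,\frac{|x^i|^{2+\gamma}}{\tau_i}\ge(C_2+4)|x^i|^2-C.
\]
This gives \eqref{L3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
As before, we may condition on $X_0=x$. Below, $q$ denotes an exponent that depends only on $\gamma$.

The times $t_n$ are stopping times, and $t_{n+1}$ is $\F_{t_n}$-measurable. Let $\tau=\lim_nt_n$. We use the notation of Section \ref{sec3}, with $G_t=\Sigma(Y_{t_n})$ on $[t_n,t_{n+1})$ and $G_t=0$ for $t\ge\tau$. For $t\in[t_n,t_{n+1})$,
\[
U_t=Y_{t_n}+(t-t_n)B_\delta(Y_{t_n})+z_t,\qquad z_t:=\mathcal M_t-\mathcal M_{t_n}-O_t,
\]
and $|z_t|\le\zeta_t$. Hence, by \eqref{L2},
\begin{align*}
\frac{\dd}{\dd t}|U_t|^2=2\la U_t,B_\delta(Y_{t_n})+O_t\ra
&\le-4|U_t-z_t|^2+2|U_t|\zeta_t+C\big(N+\zeta_t^{2+\gamma}\big)\\
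&\le-2|U_t|^2+C\big(N+\zeta_t^{2+\gamma}\big).
\end{align*}
So Lemma \ref{lem5} applies. On $\{\tau<\infty\}$, the process $Y$ would be bounded on $[0,\tau)$. The steps $h_\delta(Y_{t_n})$ would then be bounded away from zero, which is impossible. Therefore $\tau=\infty$ a.s., and \eqref{N3} holds.

The process $Y$ satisfies \eqref{E2} with
\[
\psi_t=B_\delta(Y_{t_n})-B(Y_t),\qquad\chi_t=\Sigma(Y_{t_n})-\Sigma(Y_t),\qquad t\in[t_n,t_{n+1}).
\]
By \eqref{L1}, $|Y_t-Y_{t_n}|\le C\delta\,\Xi_t^{1+\gamma}+w_t(\delta)$. Together with \eqref{B2} and \eqref{L1}, this implies
\[
|\psi_t|+|\chi_t|\le C\,\Xi_t^q\big(\delta+w_t(\delta)\big).
\]
By H\"older's inequality, \eqref{N1} and \eqref{N3},
\[
\sup_{t\ge0}\big(\|\psi_t\|_p+\|\chi_t\|_p\big)\le(Np)^\kappa(1+|x|^q)\,\delta^{\frac12},\qquad p\ge2.
\]
Now \eqref{S5} follows from \eqref{M1}. If $\sigma_0\equiv0$, then $\chi\equiv0$, and \eqref{M2} gives the bound in total variation.

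Finally, let $\sigma_0\equiv0$ and assume $({\bf A}_3)$. Write $W=(W^1,\dots,W^N)$. We modify the interpolation between grid points so as to cancel the leading term of $\psi$. Set
\[
A_t=\sigma(t_{n+1}-t)\nabla B(Y_{t_n})(W_t-W_{t_n}),\qquad t\in[t_n,t_{n+1}].
\]
This process is adapted and continuous, and it vanishes on the grid. By It\^o's formula, $Y'=Y-A$ satisfies \eqref{E2} with
\begin{align*}
\psi'_t&=B_\delta(Y_{t_n})+\sigma\nabla B(Y_{t_n})(W_t-W_{t_n})-B(Y'_t),\\
\chi'_t\,\dd\bW_t&=-\sigma(t_{n+1}-t)\nabla B(Y_{t_n})\,\dd W_t.
\end{align*}
By \eqref{B2}, $|A_t|+|\chi'_t|\le C\delta\,\Xi_t^q$. Assumption $({\bf A}_3)$ gives
\[
|B(y')-B(y)-\nabla B(y)(y'-y)|\le C(1+|y|^\gamma+|y'|^\gamma)|y'-y|^2,\qquad y,y'\in\R^{dN}.
\]
We take $y=Y_{t_n}$ and $y'=Y'_t$, for which
\[
y'-y=\sigma(W_t-W_{t_n})+(t-t_n)B_\delta(Y_{t_n})-A_t.
\]
The term $\sigma\nabla B(Y_{t_n})(W_t-W_{t_n})$ cancels in $\psi_t'$, and \eqref{L1} yields $|\psi'_t|\le C\,\Xi_t^q(\delta+w_t(\delta)^2)$. Hence, by \eqref{N1} and \eqref{N3},
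\[
\sup_{t\ge0}\big(\|\psi'_t\|_p+\|\chi'_t\|_p+\|A_t\|_p\big)\le(Np)^\kappa(1+|x|^q)\,\delta,\qquad p\ge2.
\]
Apply \eqref{M1} to $Y'$. Since $\W_1(\Law_{Y_t},\Law_{Y'_t})\le\E|A_t|$, we obtain \eqref{S6}.
\end{proof}

\end{document}
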